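\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=2.5cm,top=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Galois covers of algebraic varieties and Atiyah's question]{Galois covers of smooth algebraic varieties and \\ Atiyah's question}
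\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Atiyah's question on irrational $L^2$ Betti numbers in the class of smooth complex algebraic varieties. Every nonnegative real number is the third $L^2$ Betti number of a Galois cover of a smooth quasi-projective threefold, and of a smooth affine fourfold. We also answer the corresponding question for Dolbeault cohomology on projective manifolds. Every nonnegative real number is the von Neumann dimension of an $L^2$ cohomology group of a vector bundle on a cover of one fixed projective surface, and it is the von Neumann dimension of the space of $L^2$ holomorphic sections of some line bundle. The covers come from Dehn fillings of a compact ball quotient. They contain infinite chains of compact curves, along which any linear system over a group ring can be written down.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
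\tableofcontents

\section{Introduction}

\subsection{Background}
In \cite{Atiyah}, Atiyah attached real numbers to an elliptic complex on a closed manifold and a Galois cover with group $\Gamma$. They are the $\Gamma$-dimensions of the spaces of $L^2$ harmonic sections on the cover. Their alternating sum is an integer, by his index theorem. For the de Rham complex they are the {\em $L^2$ Betti numbers}, and Atiyah asked whether these can be irrational.

For smooth manifolds this is now understood. After the work of Grigorchuk, Linnell, Schick, and \.Zuk on the lamplighter group (\cite{GLSZ}), Austin proved that irrational values exist (\cite{Austin}). Grabowski (\cite{Grabowski}) and, independently, Pichot, Schick, and \.Zuk (\cite{PSZ}) then showed that all nonnegative real numbers occur. These results are, at heart, statements about kernels of matrices over group rings. One passes from a matrix to a manifold by attaching handles as the matrix dictates.

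This last step is not available in algebraic geometry, where homotopy types of smooth varieties are constrained by Hodge theory (see e.g. \cite{Morgan}). The case of curves shows that having the right group is not enough. Every finitely generated group is the deck group of a cover of a smooth projective curve $C$, yet every infinite Galois cover of $C$ has $L^2$ Betti numbers $0, -\chi(C), 0$. The known results in higher dimension also give rational values. For instance, Gromov's vanishing theorem (\cite{Gromov91}) makes the $L^2$ Betti numbers of the universal cover of a K\"ahler hyperbolic manifold integers. See \cite{Maxim} for hypersurface complements, and \cite{DL, LiLiu, Liu} for abelian covers. On the holomorphic side, Eyssidieux (\cite{Eyssidieux}) and Campana and Demailly (\cite{CD}) have extended Atiyah's invariants to coherent sheaves. To our knowledge, no irrational value has been found on a smooth algebraic variety, either for an $L^2$ Betti number or for the $L^2$ cohomology of a vector bundle on a projective manifold.

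\subsection{Our contribution}
We show that in both settings there is no restriction on the values at all. Varieties are complex and connected, and so are their covers.

\vspace{3mm}
\noindent{\bf Theorem A.}
Every real number $r \geq 0$ is the third $L^2$ Betti number of a Galois cover of a smooth quasi-projective threefold. The same holds for smooth affine fourfolds.

\vspace{1mm}
This is part of Corollary~\ref{cor:values}. When $r$ has a computable binary expansion (for example $r=\sqrt 2$ or $r=\pi$), the deck group can be taken to be finitely presented. Moreover, the covers of a single threefold already produce a set of values of positive Lebesgue measure (Corollary~\ref{cor:measure}).
\vspace{2mm}

For Dolbeault cohomology the base can be compact, and it can be fixed once and for all.

\vspace{3mm}
\noindent{\bf Theorem B.}
There is a smooth projective surface $S$ with the following property. For every real $r \geq 0$ there are a Galois cover of $S$ and an algebraic vector bundle $E$ on $S$ such that the first $L^2$ Dolbeault cohomology of $E$ on the cover has von Neumann dimension $r$.

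\vspace{1mm}
This is also contained in Corollary~\ref{cor:values}.
\vspace{2mm}

The most concrete of Atiyah's invariants is the dimension of the space of $L^2$ holomorphic sections of a line bundle. It equals the mass of the Bergman kernel on a fundamental domain.

\vspace{3mm}
\noindent{\bf Theorem C.}
Every real number $r \geq 0$ is the von Neumann dimension of the space of $L^2$ holomorphic sections of a line bundle, pulled back to a Galois cover of a smooth projective variety.

\vspace{1mm}
We prove this as Theorem~\ref{thm:line}.
\vspace{2mm}

All three results follow by combining \cite{Grabowski, PSZ} with our main theorem, which is an algebro-geometric substitute for attaching handles.

\vspace{3mm}
\noindent{\bf Theorem D.}
Let $A$ be a matrix over the integral group ring of a finitely generated group $G$. Then $G$ embeds in a group $\Gamma$ such that the von Neumann dimension of the kernel of $A$ equals

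(1) the third $L^2$ Betti number of a $\Gamma$-cover of a smooth quasi-projective threefold, and

(2) the first $L^2$ Dolbeault number of a vector bundle on a $\Gamma$-cover of $S$.

\vspace{1mm}
The full statement is Theorem~\ref{thm:main}.
\vspace{2mm}

The surface $S$ is an arithmetic ball quotient. Group-theoretic Dehn filling gives a cover of $S$ in which the points of a fiber are joined to each other by compact curves, in the pattern of a Cayley graph. Its deck group is hyperbolic, so it has quotients containing any given $G$. A compact curve carries one unknown (a multiplicity in homology, or the value of a holomorphic function) from one point of the fiber to another. We impose linear equations among these unknowns at the points of the fiber.

A connected infinite chain of compact curves is known as a {\em Nori string}. Such strings obstruct holomorphic convexity. Bogomolov and Katzarkov proposed a construction of them in \cite{BK}, and a recent preprint (\cite{OpenAI}) exhibits one in the universal cover of a projective surface. We do not use these works. We only need strings in intermediate covers, and these follow quickly from standard results in geometric group theory. What is new here is their use in realizing group ring matrices.

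\subsection{Further directions}
Our threefolds are not compact. We do not know whether the $L^2$ {\em Betti} numbers of a smooth {\em projective} variety can be irrational (see Remark~\ref{rmk:compact}). We also leave open the case of noncompact surfaces.

As in Atiyah's original question, we allow arbitrary Galois covers. Our method does not produce universal covers with irrational invariants. Nor do we know whether our deck groups can be chosen residually finite, which would give irrational growth rates of Betti numbers in towers of finite \'etale covers.

\subsection{Structure of the paper}
In \S\ref{sec:dim} we fix notation for von Neumann dimensions and put matrices in a normal form.
In \S\ref{sec:ball} we construct the surface $S$ and its covers.
In \S\ref{sec:forms} we show that the infinite ones carry no $L^2$ harmonic $1$-forms.
The threefold attached to a matrix is built in \S\ref{sec:threefold}, and the vector bundle in \S\ref{sec:bundle}.
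In \S\ref{sec:values} we deduce Theorems A, B, C, and D.

\section{Galois covers and \texorpdfstring{$\Gamma$}{Gamma}-dimensions}
\label{sec:dim}

Our reference for this section is \cite[Chapters 1, 6, and 8]{Luck}.

\subsection{Dimensions}
Let $\Gamma$ be a countable group. Let $\Uc=\Uc(\Gamma)$ be the algebra of operators affiliated with its von Neumann algebra; it contains $\ZZ\Gamma$. We write $\dim_\Gamma$ both for the dimension of Hilbert $\Gamma$-modules and for the dimension of $\Uc$-modules. The latter is additive in exact sequences, and $\dim_\Gamma \Uc=1$.

\begin{Definition}
Let $A$ be an $m\times n$ matrix over $\ZZ\Gamma$. Its {\em nullity} is
\[
\nul_\Gamma(A)=\dim_\Gamma\{v\in \ell^2(\Gamma)^m \colon vA=0\}=\dim_\Gamma\{v\in \Uc^m \colon vA=0\} \, .
\]
If $\Gamma$ is a quotient of a group $\Lambda$ and $A$ has entries in $\ZZ\Lambda$, then $\nul_\Gamma(A)$ means the nullity of the image of $A$.
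\end{Definition}

If $G$ is a subgroup of $\Gamma$ and $A$ has entries in $\ZZ G$, then
\begin{equation}\label{eq:induction}
\nul_\Gamma(A)=\nul_G(A) \, ,
\end{equation}
because dimension is preserved by induction.

\subsection{Betti and Dolbeault numbers}
Let $Z$ be a connected space of the homotopy type of a finite complex, and let $Z_\Gamma\to Z$ be a Galois cover, with $\Gamma$ acting on the left. We put
\[
H_k(Z;\Uc)=H_k\left(\Uc\otimes_{\ZZ\Gamma}C_*(Z_\Gamma)\right) , \qquad b_k(Z;\Gamma)=\dim_\Gamma H_k(Z;\Uc) \, .
\]
The numbers $b_k(Z;\Gamma)$ are the $L^2$ Betti numbers of the cover. The same notation is used for pairs, and for spaces mapping to $Z$, to which the cover is pulled back. For a closed Riemannian manifold, $b_k(Z;\Gamma)$ is the $\Gamma$-dimension of the space of $L^2$ harmonic $k$-forms on $Z_\Gamma$ (\cite{Dodziuk}). For a compact oriented $n$-manifold $W$ we have Poincar\'e duality (\cite[Theorem~1.35]{Luck}):
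\begin{equation}\label{eq:PD}
b_k(W;\Gamma)=b_{n-k}(W,\partial W;\Gamma) \, .
\end{equation}

Now let $Z$ be a smooth projective variety of dimension $n$, and let $E$ be a vector bundle on $Z$. Choose Hermitian metrics on $Z$ and $E$, and pull them back to $Z_\Gamma$. The {\em $L^2$ Dolbeault number} $h^q(E;\Gamma)$ is the $\Gamma$-dimension of the space of $L^2$ harmonic $(0,q)$-forms on $Z_\Gamma$ with values in $E$. It does not depend on the metrics. Atiyah's index theorem and the Hodge star operator give
\begin{equation}\label{eq:index}
\sum_q(-1)^q h^q(E;\Gamma)=\chi(Z,E) \, , \qquad h^q(E;\Gamma)=h^{n-q}(E^\vee\otimes K_Z;\Gamma) \, .
\end{equation}

\subsection{A normal form for matrices}
Let $\Lambda$ be a nontrivial group with a finite symmetric generating set $\Sigma$, where $1\notin\Sigma$.

\begin{Definition}\label{def:special}
A finite matrix $M=(M_{jk})_{j\in J,\,k\in K}$ over $\ZZ\Lambda$ is {\em special} if, for each row $j$, there is a generator $s_j\in\Sigma$ such that
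\[
M_{jk}=a_{jk}+b_{jk}s_j \, , \qquad a_{jk},b_{jk}\in\ZZ \, ,
\]
for all $k\in K$.
\end{Definition}

The next lemma is a form of Higman's linearization trick (\cite{Higman}).

\begin{Lemma}\label{lem:special}
For every matrix $A$ over $\ZZ\Lambda$ there is a special matrix $M$ such that $\nul_\Gamma(M)=\nul_\Gamma(A)$ for all quotients $\Gamma$ of $\Lambda$.
\end{Lemma}

\begin{proof}
Expand the entries of $A$ into monomials. The $k$-th equation of the system $vA=0$ becomes
\[
\sum_{t\in T_k} c_t\, v_{i(t)}\, s_{t,1}s_{t,2}\cdots s_{t,l(t)}=0 \, ,
\]
where the finite sets $T_k$ are disjoint, $c_t\in\ZZ$, $l(t)\geq 0$, and $s_{t,l}\in\Sigma$. For each $t$ introduce unknowns $u_{t,0},\ldots,u_{t,l(t)}$, and consider the system
\[
u_{t,0}=v_{i(t)} \, , \qquad u_{t,l}=u_{t,l-1}\,s_{t,l} \quad (1\leq l\leq l(t)) \, , \qquad \sum_{t\in T_k}c_t\,u_{t,l(t)}=0 \, .
\]
Each unknown is multiplied by at most one generator, so the matrix $M$ of this system is special. Over $\Uc(\Gamma)$, forgetting the new unknowns is an isomorphism between the two modules of solutions.
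\end{proof}

\section{Chains of compact curves over a ball quotient}
\label{sec:ball}

\subsection{The surface and its rational discs}
Let $\mathfrak o$ be the ring of integers of $\QQ(\sqrt2,i)$, and consider the Hermitian form
\[
h(z)=|z_1|^2+|z_2|^2-\sqrt2\,|z_3|^2 \, .
\]
Let $\BB=\{[z]\in\PP^2 \colon h(z)<0\}$ be the complex hyperbolic plane. Let $\sigma$ be the automorphism of $\QQ(\sqrt2,i)$ that fixes $i$ and sends $\sqrt2$ to $-\sqrt2$. The conjugate form $h^\sigma$ is positive definite, so $\mathrm{SU}(h,\mathfrak o)$ is a cocompact lattice in $\mathrm{SU}(2,1)$ (\cite{BHC}).

For the rest of the paper we fix a torsion-free subgroup $\Lambda$ of finite index in $\mathrm{SU}(h,\mathfrak o)$, and a finite symmetric generating set $\Sigma\not\ni1$ of $\Lambda$. The quotient
\[
S=\Lambda\backslash\BB
\]
is a smooth projective surface, and $\Lambda=\pi_1(S)$ is a hyperbolic group. For a quotient $\Gamma$ of $\Lambda$ we denote the associated cover by $S_\Gamma$. Let $\tilde o=[0:0:1]\in\BB$. Its image in $S_\Gamma$ is called $o$, and its image in $S$ is called $x$.

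\begin{Definition}
A {\em rational disc} is a nonempty intersection $D$ of $\BB$ with a line in $\PP^2$ defined over $\QQ(\sqrt2,i)$. Its stabilizer in $\Lambda$ is denoted by $\Lambda_D$.
\end{Definition}

Rational discs are totally geodesic. We recall two standard facts about them.

\begin{Lemma}\label{lem:discs}
Let $D\neq D'$ be rational discs.
\begin{itemize}
\item[(a)] The $\Lambda$-orbit of $D$ is locally finite, and $\Lambda_D\backslash D$ is compact.
\item[(b)] $\Lambda_D\cap\Lambda_{D'}=\{1\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $D=\BB\cap\PP(v^\perp)$ with $v\in\mathfrak o^3$, and let $\Omega\subset\BB$ be compact. Suppose $w\in\Lambda v$ is orthogonal to some $[z]\in\Omega$. We have $h(w)=h(v)$, and $h$ is positive definite on $z^\perp$, uniformly for $[z]\in\Omega$. So $w$ lies in a bounded set. The same is true of $w^\sigma$, since $h^\sigma(w^\sigma)=h^\sigma(v^\sigma)$. The map $w\mapsto(w,w^\sigma)$ embeds $\mathfrak o^3$ discretely, so there are finitely many such $w$. Thus only finitely many translates $\lambda_1D,\ldots,\lambda_mD$ meet $\Omega$. If we take $\Omega$ with $\Lambda\Omega=\BB$, then the $\Lambda_D$-translates of the compact set $\bigcup_i (D\cap\lambda_i^{-1}\Omega)$ cover $D$. This proves (a).

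A nontrivial element of $\Lambda$ is loxodromic, and its axis lies in every nonempty closed convex set that it preserves. Two distinct lines in $\PP^2$ have only one common point. This proves (b).
\end{proof}

\subsection{Filling the discs}
We use the following theorem of Osin (\cite[Theorem~1.1 and Corollary~1.2]{Osin}; see also \cite{GrM}). The hypothesis implies that the group is hyperbolic relative to the subgroups $P_i$, by \cite[Theorem~7.11]{Bowditch}.

\begin{Theorem}\label{thm:filling}
Let $P_0,\ldots,P_m$ be quasiconvex subgroups of a hyperbolic group $H$. Assume $P_i\cap gP_jg^{-1}=\{1\}$ unless $i=j$ and $g\in P_i$. Then there is a finite set $\Phi\subset H\setminus\{1\}$ with the following property. Let $N_i\unlhd P_i$ be disjoint from $\Phi$, with each $P_i/N_i$ hyperbolic. Then the quotient of $H$ by the normal closure of $\bigcup_i N_i$ is hyperbolic, and each $P_i/N_i$ injects into it.
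\end{Theorem}

For $s\in\Sigma$, the points $\tilde o$ and $s\tilde o$ are distinct and defined over $\QQ(\sqrt2,i)$. Let $D_s$ be the rational disc through them.

\begin{Proposition}\label{prop:Gamma0}
There is a non-elementary hyperbolic quotient $\Gamma_0$ of $\Lambda$ in which $\Lambda_{D_s}$ has finite image for all $s\in\Sigma$.
\end{Proposition}

\begin{proof}
Let $D_1,\ldots,D_m$ represent the distinct orbits of the discs $D_s$. Infinitely many rational discs pass through $\tilde o$. By Lemma~\ref{lem:discs}~(a), one of them, say $D_0$, lies in none of these orbits.

Put $P_i=\Lambda_{D_i}$ for $0\leq i\leq m$. Each $P_i$ acts cocompactly on a convex set, so it is quasiconvex. It is the fundamental group of a compact Riemann surface of genus at least $2$, so it is hyperbolic and residually finite. By Lemma~\ref{lem:discs}~(b), Theorem~\ref{thm:filling} applies. Take $N_0=\{1\}$, and for $i\geq1$ take $N_i$ of finite index in $P_i$ and disjoint from $\Phi$. The resulting quotient is hyperbolic. It is non-elementary because it contains $P_0$.
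\end{proof}

\subsection{Admissible covers}
We fix $\Gamma_0$ as in Proposition~\ref{prop:Gamma0}.

\begin{Definition}
A quotient $\Gamma$ of $\Lambda$ is {\em admissible} if $\Lambda\to\Gamma$ factors through $\Gamma_0$.
\end{Definition}

\begin{Lemma}\label{lem:curves}
Let $s\in\Sigma$ and $n\geq1$. There are a smooth connected projective curve $B$, a holomorphic immersion $f\colon B\to S$, and disjoint sets $P,Q\subset B$ with $n$ points each, such that the following holds. For every admissible $\Gamma$, the map $f$ has a lift $\tilde f\colon B\to S_\Gamma$ with
\[
\tilde f(P)=\{o\} \, , \qquad \tilde f(Q)=\{so\} \, .
\]
\end{Lemma}

\begin{proof}
Let $N$ be the kernel of $\Lambda_{D_s}\to\Gamma_0$. Then $N\backslash D_s$ is a compact Riemann surface of genus at least $2$. It is immersed in $S_{\Gamma_0}$, and its image contains $o$ and $so$. Let $B$ be a connected unramified cover of $N\backslash D_s$ of degree $2n$. At least $2n$ points of $B$ lie over each of $o$ and $so$, so $P$ and $Q$ can be chosen. For general $\Gamma$, compose with $S_{\Gamma_0}\to S_\Gamma$.
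\end{proof}

Admissible quotients are abundant because non-elementary hyperbolic groups are SQ-universal (\cite{Olshanskii, Delzant}). We use the sharper form due to Arzhantseva, Minasyan, and Osin.

\begin{Proposition}\label{prop:SQ}
Every finitely generated group $G$ embeds in an infinite admissible quotient $\Gamma$. If $G$ is finitely presented, then $\Gamma$ can be chosen finitely presented.
\end{Proposition}

\begin{proof}
By \cite[Theorem~1.1]{AMO}, for every finitely generated group $R$, a non-elementary hyperbolic group has a quotient that contains $R$ and is hyperbolic relative to $R$. Apply this to $\Gamma_0$ and $R=G\times\ZZ$. The quotient has a finite presentation relative to $R$, which gives the second statement.
\end{proof}

\section{Harmonic \texorpdfstring{$1$}{1}-forms on admissible covers}
\label{sec:forms}

The threefolds of \S\ref{sec:threefold} will map to $S$, and we must make sure that $S$ contributes nothing to their third $L^2$ Betti number. The use of the Hodge--Riemann relations below follows Gromov's work on $L^2$ holomorphic $1$-forms (\cite{Gromov89}; see also \cite{ABR}).

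\begin{Proposition}\label{prop:b1}
If $\Gamma$ is admissible and infinite, then $b_1(S;\Gamma)=b_3(S;\Gamma)=0$.
\end{Proposition}

\begin{proof}
By \eqref{eq:PD} we only need to treat $b_1$. The manifold $S_\Gamma$ is complete K\"ahler of infinite volume. On it, $L^2$ harmonic forms are closed, and the Laplacian commutes with conjugation, with the decomposition into types, and with contraction by the K\"ahler form (see \cite[\S1]{Gromov91}). So it is enough to show that a closed $L^2$ holomorphic $1$-form $\alpha$ is zero. By the mean value inequality, $|\alpha|$ is bounded and tends to $0$ at infinity.

\smallskip
\noindent{\bf Claim.} If $g\colon B\to S_\Gamma$ is a holomorphic map from a compact Riemann surface, then $g^*\alpha=0$.

\smallskip
\noindent{\em Proof of Claim.} The real $(1,1)$-form $\theta=i\alpha\wedge\bar\alpha$ is closed and $L^2$. Let $\eta$ be its orthogonal projection to the harmonic forms. Then $\theta-\eta$ is an $L^2$ limit of differentials of compactly supported forms. Hence
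\begin{equation}\label{eq:pair}
\int_{S_\Gamma}\theta\wedge\xi=\int_{S_\Gamma}\eta\wedge\xi
\end{equation}
for every closed $L^2$ form $\xi$ of degree $2$. Taking $\xi=\eta$ and $\xi=\theta$, we obtain $\int\eta\wedge\eta=\int\theta\wedge\theta=0$.

The form $\eta$ is real of type $(1,1)$. Its contraction with the K\"ahler form is an $L^2$ harmonic function, hence constant, hence zero. So $\eta$ is primitive, and therefore anti-self-dual. This gives $\|\eta\|^2=-\int\eta\wedge\eta=0$.

Now take for $\xi$ a closed compactly supported form which is Poincar\'e dual to $g_*[B]$. By \eqref{eq:pair} we have $\int_B g^*\theta=0$, and so $g^*\alpha=0$.

\smallskip
The pullback of $\alpha$ to $\BB$ is $du$ for a holomorphic function $u$ with $u(\tilde o)=0$. For $\lambda\in\Lambda$ and $s\in\Sigma$, the map $\lambda D_s\to S_\Gamma$ factors through a compact Riemann surface. By the Claim, $u$ is constant on $\lambda D_s$, so $u(\lambda s\tilde o)=u(\lambda\tilde o)$. Since $\Sigma$ generates $\Lambda$, the function $u$ vanishes on $\Lambda\tilde o$.

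If $\lambda$ is in the kernel of $\Lambda\to\Gamma$, then $u\circ\lambda-u$ is constant and vanishes at $\tilde o$. So $u$ descends to $S_\Gamma$, where it vanishes on $\Gamma o$. Every point of $S_\Gamma$ is within bounded distance of $\Gamma o$, and $|du|$ tends to $0$ at infinity. Therefore $u$ tends to $0$ at infinity. By the maximum principle $u=0$, and so $\alpha=0$.
\end{proof}

\section{The threefold attached to a matrix}
\label{sec:threefold}

In this section and the next, $M=(a_{jk}+b_{jk}s_j)_{j\in J,\,k\in K}$ is a special matrix over $\ZZ\Lambda$.

\subsection{Removing signs}
The coefficients of $M$ will be realized as numbers of intersection points, so we first make them nonnegative. Let $I=J\times\{+,-\}$, and let $C=K\sqcup J$. For $i=(j,\pm)\in I$ define
\[
\begin{aligned}
a'_{ik}&=\max(\pm a_{jk},0) \, , & b'_{ik}&=\max(\pm b_{jk},0) & &\text{for } k\in K \, ,\\
a'_{ij'}&=\delta_{jj'} \, , & b'_{ij'}&=0 & &\text{for } j'\in J \, .
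\end{aligned}
\]
Let $M'$ be the $I\times C$ matrix with entries $M'_{ic}=a'_{ic}+b'_{ic}s_j$. For $w=(w_+,w_-)\in\Uc^I$, the columns in $J$ impose $w_++w_-=0$, and therefore
\begin{equation}\label{eq:signs}
wM'=0 \quad\Longleftrightarrow\quad w_-=-w_+ \ \text{ and } \ w_+M=0 \, .
\end{equation}

\subsection{The construction}
Choose distinct numbers $t_c\in\CC\subset\PP^1$, for $c\in C$. Let $X$ be the blow-up of $S\times\PP^1$ at the points $(x,t_c)$.

For $j\in J$, let $(B_j,f_j,P_j,Q_j)$ be given by Lemma~\ref{lem:curves}, applied to $s_j$ and to an integer $n$ larger than the sum of all $a'_{ic}$ and $b'_{ic}$. The set $F_j=f_j^{-1}(x)$ is finite and contains $P_j\cup Q_j$.

\begin{Lemma}\label{lem:functions}
There are rational functions $\varphi_i\colon B_j\to\PP^1$, for $i=(j,\pm)\in I$, such that:
\begin{itemize}
\item[(a)] For each $c\in C$, the set $F_j\cap\varphi_i^{-1}(t_c)$ consists of $a'_{ic}$ points of $P_j$ and $b'_{ic}$ points of $Q_j$.
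\item[(b)] The functions $\varphi_{(j,+)}$ and $\varphi_{(j,-)}$ have the same degree.
\item[(c)] The immersions $g_i=(f_j,\varphi_i)\colon B_j\to S\times\PP^1$ are birational onto their images, and these images are pairwise distinct.
\end{itemize}
\end{Lemma}

\begin{proof}
We first prescribe $\varphi_i$ on $F_j$. Assign the values $t_c$ as required by (a). By the choice of $n$ this is possible, and at least one point of $F_j$ is left over. Give the leftover points values in $\CC\setminus\{t_c \colon c\in C\}$, never using the same value twice, even for different $i$.

Choose $y\in B_j\setminus F_j$ and $d\geq 2g(B_j)+|F_j|$. By Riemann--Roch, a section of $\Oc(dy)$ can be given arbitrary values on $F_j$ and an arbitrary leading coefficient at $y$. So the prescribed values of $\varphi_{(j,+)}$ and $\varphi_{(j,-)}$ are both attained by functions of degree exactly $d$. This gives (a) and (b).

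If $z\in F_j$ is a leftover point for $i$, then $z$ is the only preimage of $g_i(z)$ under any of the maps $g_{i'}$. Hence the images are distinct. The proper immersion $g_i$ has a fiber consisting of one point, so it has degree one onto its image.
\end{proof}

\begin{Definition}
Let $Y\subset X$ be the union of the strict transforms of the curves $g_i(B_j)$. We put
\[
U_M=X\setminus Y \, .
\]
\end{Definition}

This is a smooth quasi-projective threefold. It does not depend on the choice of an admissible quotient. As $Y$ has real codimension $4$, we have $\pi_1(U_M)=\pi_1(X)=\Lambda$.

\subsection{The third Betti number}

\begin{Theorem}\label{thm:threefold}
For every infinite admissible $\Gamma$ we have
\[
b_3(U_M;\Gamma)=\nul_\Gamma(M) \, .
\]
\end{Theorem}

\begin{proof}
The cover $X_\Gamma$ is the blow-up of $S_\Gamma\times\PP^1$ at the points $(\gamma o,t_c)$. Let $\Pi_c$ be the exceptional plane over $(o,t_c)$, and let $e_c$ be the class of a line in $\Pi_c$.

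Topologically, $X$ is the connected sum of $S\times\PP^1$ and $|C|$ copies of $\PP^3$ with the opposite orientation. For $R=\ZZ\Gamma$ or $R=\Uc$, the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:blowup}
H_2(X;R)=H_2(S\times\PP^1;R)\oplus\bigoplus_{c\in C}R\,e_c \, , \qquad H_3(X;R)=H_3(S\times\PP^1;R) \, ,
\end{equation}
compatibly with the inclusion $\ZZ\Gamma\subset\Uc$. Here $H_2(X;\ZZ\Gamma)=H_2(X_\Gamma;\ZZ)$. The first component of an integral class $z$ is its image under the blow-down, and the coefficient of $\gamma e_c$ in $z$ is $-z\cdot\gamma\Pi_c$. By the K\"unneth formula and Proposition~\ref{prop:b1},
\begin{equation}\label{eq:b3X}
b_3(X;\Gamma)=b_3(S;\Gamma)+b_1(S;\Gamma)=0 \, .
\end{equation}

For $i=(j,\pm)$, let $\tilde g_i\colon B_j\to X_\Gamma$ be the map induced by $(\tilde f_j,\varphi_i)$, and let $y_i=(\tilde g_i)_*[B_j]$.

\smallskip
\noindent{\bf Claim 1.} The classes $y_i$ form a basis of the $\Uc$-module $H_2(Y;\Uc)$.

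\smallskip
\noindent{\em Proof of Claim 1.} By Lemma~\ref{lem:functions}~(c), the normalization of $Y$ is the disjoint union of one copy of $B_j$ for each $i=(j,\pm)$. The normalization map is a homeomorphism outside finite sets. Passing to homology relative to a finite set does not change $H_2$, so this map induces an isomorphism on $H_2(\,\cdot\,;\Uc)$. Over the $i$-th component the cover is trivialized by $\tilde g_i$, so this component contributes the free module $\Uc y_i$.

\smallskip
\noindent{\bf Claim 2.} The kernel of $\iota\colon H_2(Y;\Uc)\to H_2(X;\Uc)$ has dimension $\nul_\Gamma(M)$.

\smallskip
\noindent{\em Proof of Claim 2.} Since $(\tilde f_j,\varphi_i)$ is an immersion, $y_i\cdot\gamma\Pi_c$ is the number of points of $B_j$ that it sends to $(\gamma o,t_c)$. Such points lie in $F_j\cap\varphi_i^{-1}(t_c)$. By Lemma~\ref{lem:functions}~(a), this set consists of $a'_{ic}$ points going to $(o,t_c)$ and $b'_{ic}$ points going to $(s_jo,t_c)$. In terms of \eqref{eq:blowup}, this says
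\[
\iota(y_i)=\Big(z_i\, ,\ -\sum_{c\in C}M'_{ic}\,e_c\Big) \, ,
\]
where
\[
z_i=(\tilde f_j)_*[B_j]\times[\mathrm{pt}]+\deg(\varphi_i)\,[\mathrm{pt}]\times[\PP^1] \, .
\]
So $\iota$ sends $w\in\Uc^I$ to $\left(\sum_i w_iz_i \, , \, -wM'\right)$. By Lemma~\ref{lem:functions}~(b) we have $z_{(j,+)}=z_{(j,-)}$. If $wM'=0$, then $w_-=-w_+$ by \eqref{eq:signs}, and so $\sum_i w_iz_i=0$ automatically. Therefore
\[
\ker\iota=\{w\in\Uc^I \colon wM'=0\}\simeq\{v\in\Uc^J \colon vM=0\} \, .
\]

\smallskip
Now consider the exact sequence
\[
H_3(X;\Uc)\rightarrow H_3(X,Y;\Uc)\rightarrow H_2(Y;\Uc)\xrightarrow{\ \iota\ }H_2(X;\Uc) \, .
\]
By \eqref{eq:b3X} and Claim 2, we have $b_3(X,Y;\Gamma)=\nul_\Gamma(M)$. Let $W$ be the complement in $X$ of an open regular neighborhood of $Y$. It is a compact oriented $6$-manifold, and it is a deformation retract of $U_M$. By \eqref{eq:PD} and excision,
\[
b_3(U_M;\Gamma)=b_3(W;\Gamma)=b_3(W,\partial W;\Gamma)=b_3(X,Y;\Gamma)=\nul_\Gamma(M) \, . \qedhere
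\]
\end{proof}

\begin{Corollary}\label{cor:affine}
There is a smooth affine fourfold $V_M$ with fundamental group $\Lambda$ such that $b_3(V_M;\Gamma)=\nul_\Gamma(M)$ for every infinite admissible $\Gamma$.
\end{Corollary}

\begin{proof}
By Jouanolou's lemma (\cite[Lemme~1.5]{Jouanolou}), there is a locally trivial bundle of affine spaces $V\to U_M$ whose total space is affine. This map is a homotopy equivalence. Multiplying by an affine space, we may assume $\dim V\geq5$. Embed $V$ as a closed subvariety of an affine space, and let $V_M$ be a general linear section of dimension $4$. By the Lefschetz theorem for smooth quasi-projective varieties (\cite[Part~II, \S1.2]{GM}), the pair $(V,V_M)$ is $4$-connected. So the inclusion induces isomorphisms on $\pi_1$ and on $H_3(\,\cdot\,;\Uc)$.
\end{proof}

\begin{Remark}\label{rmk:compact}
For infinite admissible $\Gamma$, the only nonzero $L^2$ Betti number of $S$ is $b_2(S;\Gamma)=\chi(S)$, by Proposition~\ref{prop:b1}. So all $L^2$ Betti numbers of the projective threefold $X$ are integers. It is the span of the curves $y_i$ inside $H_2(X;\Uc)$ that can have irrational dimension, and we detect this by removing the curves.
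\end{Remark}

\section{The vector bundle attached to a matrix}
\label{sec:bundle}

\subsection{Coherent \texorpdfstring{$L^2$}{L2} cohomology}
For a coherent sheaf $\Fc$ on $S$, let $H^q_{(2)}(\Fc)$ be its (unreduced) $L^2$ cohomology on $S_\Gamma$, as defined in \cite{CD} (see also \cite{Eyssidieux}). We need three properties.
\begin{itemize}
\item[(i)] $H^0_{(2)}(\Fc)$ consists of the sections of the pullback of $\Fc$ whose local $L^2$ norms, on the lifts of a small neighborhood of any point of $S$, are square summable (\cite[\S2]{CD}).
\item[(ii)] A short exact sequence of coherent sheaves gives a natural long exact sequence (\cite[Th\'eor\`eme~3.2]{CD}).
\item[(iii)] For a vector bundle, $H^*_{(2)}$ is the cohomology of the $L^2$ Dolbeault complex (\cite[Proposition~3.5]{CD}).
\end{itemize}

\subsection{A sheaf supported on curves}
For $j\in J$, apply Lemma~\ref{lem:curves} to $s_j$ and $n=1$. This gives $f_j\colon B_j\to S$ and points $p_j,q_j\in B_j$ over $x$. Let $\Gc=\bigoplus_j (f_j)_*\Oc_{B_j}$, and let $\CC_x$ be the skyscraper sheaf at $x$. We define $\Fc$ to be the kernel of the $\Oc_S$-linear map
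\begin{equation}\label{eq:sheafmap}
\Gc\rightarrow\CC_x^K \, , \qquad (u_j)_{j\in J}\mapsto\Big(\sum_{j\in J}a_{jk}\,u_j(p_j)+b_{jk}\,u_j(q_j)\Big)_{k\in K} \, .
\end{equation}

\begin{Lemma}\label{lem:sections}
For every admissible $\Gamma$ there is a $\Gamma$-equivariant identification
\[
H^0_{(2)}(\Fc)=\{v\in\ell^2(\Gamma)^J \colon vM=0\} \, .
\]
The vector $v(\gamma)\in\CC^J$ is obtained by applying, at the point $\gamma o$, the $\Oc_S$-linear map
\[
\mathrm{ev}\colon\Fc\to\CC_x^J \, , \qquad (u_j)_j\mapsto(u_j(p_j))_j \, .
\]
\end{Lemma}

\begin{proof}
We have $B_j\times_S S_\Gamma=\Gamma\times B_j$, where $(\gamma,b)$ maps to $\gamma\tilde f_j(b)\in S_\Gamma$. A section of the pullback of $\Gc$ is a holomorphic function on each $\Gamma\times B_j$. Since $B_j$ is compact, it is given by constants $v_j(\gamma)$.

Over a small neighborhood of a point of $S$, consider the finitely many sections of $\Gc$ that are indicator functions of the connected components of the preimage in $\bigsqcup_j B_j$. On each lift of the neighborhood, our section is a linear combination of these, with coefficients among the $v_j(\gamma)$. Each $v_j(\gamma)$ occurs a bounded number of times, and over a neighborhood of $x$ it does occur. So the $L^2$ condition is that all $v_j$ lie in $\ell^2(\Gamma)$.

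The lifts of $p_j$ and $q_j$ over $\gamma o$ are $(\gamma,p_j)$ and $(\gamma s_j^{-1},q_j)$. Hence the $k$-th component of \eqref{eq:sheafmap} at $\gamma o$ is
\[
\sum_j a_{jk}\,v_j(\gamma)+b_{jk}\,v_j(\gamma s_j^{-1})=(vM)_k(\gamma) \, .
\]
The lemma now follows from the left exactness of $H^0_{(2)}$.
\end{proof}

\subsection{Passing to a vector bundle}
Choose an ample line bundle $L$ on $S$ such that $\Fc\otimes L$ is globally generated. We obtain an exact sequence
\begin{equation}\label{eq:resolution}
0\rightarrow E_M\rightarrow E_0\rightarrow\Fc\rightarrow0 \, , \qquad E_0=(L^{-1})^{\oplus N} \, .
\end{equation}
The sheaf $\Gc$ has no nonzero local section with finite support, so neither does $\Fc$. By the Auslander--Buchsbaum formula the stalks of $\Fc$ have projective dimension at most $1$. Therefore $E_M$ is a vector bundle.

\begin{Theorem}\label{thm:bundle}
For every admissible $\Gamma$ we have
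\[
h^1(E_M;\Gamma)=\nul_\Gamma(M) \, , \qquad h^0(E_M^\vee\otimes K_S;\Gamma)=\nul_\Gamma(M)+\chi(S,E_M) \, .
\]
\end{Theorem}

\begin{proof}
Give $L$ a metric of positive curvature, and use its curvature as the K\"ahler form on $S$. By the Bochner--Kodaira--Nakano inequality on the complete manifold $S_\Gamma$, the $\bar\partial$-Laplacian on $E_0$-valued $(0,q)$-forms is bounded below by a positive constant for $q=0,1$. So $H^0_{(2)}(E_0)=H^1_{(2)}(E_0)=0$. The long exact sequence of \eqref{eq:resolution} shows that $H^0_{(2)}(E_M)=0$, and that the connecting map
\[
\delta\colon H^0_{(2)}(\Fc)\rightarrow H^1_{(2)}(E_M)=\mathcal Z/\mathcal B
\]
is bijective. Here $\mathcal Z$ is the Hilbert space of $\bar\partial$-closed $L^2$ forms of type $(0,1)$ with values in $E_M$, and $\mathcal B\subseteq\mathcal Z$ is the subspace of forms having an $L^2$ primitive. By Lemma~\ref{lem:sections}, the inverse of $\delta$ gives an equivariant linear surjection
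\[
\Psi\colon\mathcal Z\rightarrow\{v\in\ell^2(\Gamma)^J \colon vM=0\}
\]
with kernel $\mathcal B$.

\smallskip
\noindent{\bf Claim.} The map $\Psi$ is bounded.

\smallskip
\noindent{\em Proof of Claim.} The constants $c_i$ below depend on neither $\eta$ nor $\gamma$. Let $\eta\in\mathcal Z$. Viewing $\eta$ as a form with values in $E_0$, we can write $\eta=\bar\partial u$, where $u$ is a section of $E_0$ and $\|u\|\leq c_1\|\eta\|$. Let $\Omega$ be a small coordinate ball around $o$ whose translates are disjoint. By H\"ormander's theorem, on each $\gamma\Omega$ there is a section $w_\gamma$ of $E_M$ with $\bar\partial w_\gamma=\eta$ and $\|w_\gamma\|_{\gamma\Omega}\leq c_2\|\eta\|_{\gamma\Omega}$.

Then $u-w_\gamma$ is a holomorphic section of $E_0$ on $\gamma\Omega$. By the definition of the connecting map, its image in $\Fc$ is, up to sign, the restriction of $\delta^{-1}[\eta]$. The composition of $E_0\to\Fc$ with $\mathrm{ev}$ factors through the fiber of $E_0$ at $x$. So the mean value inequality gives
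\[
|\Psi(\eta)(\gamma)|\leq c_3\left(\|u\|_{\gamma\Omega}+\|\eta\|_{\gamma\Omega}\right) \, .
\]
Squaring and summing over $\gamma$ proves the Claim.

\smallskip
It follows that $\mathcal B$ is closed. Its orthogonal complement in $\mathcal Z$ is the space of $L^2$ harmonic forms, and $\Psi$ restricts to a bounded equivariant bijection on it. By polar decomposition its source and target are unitarily isomorphic as $\Gamma$-modules. This proves the first equality. The second follows from the first, from $h^0(E_M;\Gamma)=0$, and from \eqref{eq:index}.
\end{proof}

\section{The sets of values}
\label{sec:values}

\subsection{Realizing a given number}

\begin{Theorem}\label{thm:main}
Let $G$ be a finitely generated group, and let $A$ be a matrix over $\ZZ G$. There exist
\begin{itemize}
\item[(i)] a quotient $\Gamma$ of $\Lambda=\pi_1(S)$ containing $G$, which is finitely presented if $G$ is,
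\item[(ii)] a smooth quasi-projective threefold $U$ and a smooth affine fourfold $V$, both with fundamental group $\Lambda$, and
\item[(iii)] an algebraic vector bundle $E$ on $S$,
\end{itemize}
such that
\[
b_3(U;\Gamma)=b_3(V;\Gamma)=h^1(E;\Gamma)=\nul_G(A) \, .
\]
\end{Theorem}

\begin{proof}
Take an infinite admissible $\Gamma\supseteq G$ as in Proposition~\ref{prop:SQ}. Lift $A$ to a matrix over $\ZZ\Lambda$, and let $M$ be the special matrix given by Lemma~\ref{lem:special}. By \eqref{eq:induction} we have $\nul_\Gamma(M)=\nul_G(A)$. Now apply Theorem~\ref{thm:threefold}, Corollary~\ref{cor:affine}, and Theorem~\ref{thm:bundle}.
\end{proof}

The group-theoretic input is the following result (\cite[Theorems~1.3 and 1.4]{Grabowski}). Its first part was obtained independently in \cite{PSZ}.

\begin{Theorem}[Grabowski; Pichot--Schick--\.Zuk]\label{thm:G}
For every real $r\geq0$ there are a finitely generated group $G$ and a matrix $A$ over $\ZZ G$ with $\nul_G(A)=r$. If $r$ has a computable binary expansion, then $G$ can be chosen finitely presented.
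\end{Theorem}

The matrices in \cite{Grabowski} have rational coefficients and act on column vectors. One obtains our convention by clearing denominators and taking adjoints. Theorems~\ref{thm:main} and \ref{thm:G} together give:

\begin{Corollary}\label{cor:values}
For every real $r\geq0$ there are a quotient $\Gamma$ of $\Lambda$, a smooth quasi-projective threefold $U$, a smooth affine fourfold $V$, and a vector bundle $E$ on $S$ such that
\[
b_3(U;\Gamma)=b_3(V;\Gamma)=h^1(E;\Gamma)=r \, .
\]
If $r$ has a computable binary expansion, then $\Gamma$ can be chosen finitely presented.
\end{Corollary}

\begin{Example}
Let $G$ be the direct product of three copies of the lamplighter group $(\ZZ/2)\wr\ZZ$. By \cite[Theorem~1.1]{Grabowski}, the irrational number
\[
r=\frac1{64}-\frac18\sum_{k\geq1}2^{-(k^2+4k+6)}
\]
is the nullity of a matrix over $\ZZ G$. So for {\em every} admissible $\Gamma$ containing $G$, there is a threefold $U$ with $b_3(U;\Gamma)=r$. It is obtained from $S\times\PP^1$ by blowing up finitely many points of $\{x\}\times\PP^1$ and deleting finitely many curves.
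\end{Example}

\subsection{Varying the cover}
For a special matrix $M$, let
\[
\mathcal V(M)=\{\nul_\Gamma(M) \colon \Gamma \text{ is admissible and infinite}\} \, .
\]

\begin{Corollary}\label{cor:measure}
There is a special matrix $M$ such that $\mathcal V(M)$ is Lebesgue measurable of positive measure. Every number in this set is the third $L^2$ Betti number of a Galois cover of the single threefold $U_M$.
\end{Corollary}

\begin{proof}
The normal subgroups of $\Gamma_0$ form a closed subset of $\{0,1\}^{\Gamma_0}$. Only countably many have finite index, so those of infinite index form a Borel set.

Fix $M$. Its operator norm is bounded independently of $\Gamma$. So, for a small $\varepsilon>0$ and all admissible $\Gamma$, the spectral theorem gives
\[
\nul_\Gamma(M)=\lim_{n\to\infty}\tr_\Gamma\left((1-\varepsilon MM^*)^n\right) \, .
\]
Here $\tr_\Gamma$ is the sum of the coefficients of $1\in\Gamma$ in the diagonal entries. For each $n$, this trace depends only on which members of a fixed finite subset of $\Gamma_0$ become trivial in $\Gamma$. So the nullity is a Borel function of the kernel of $\Gamma_0\to\Gamma$. It follows that $\mathcal V(M)$ is an analytic set, and hence is Lebesgue measurable.

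There are countably many special matrices. By Theorem~\ref{thm:G} and the proof of Theorem~\ref{thm:main}, the sets $\mathcal V(M)$ cover $[0,\infty)$. So one of them has positive measure. The last statement is Theorem~\ref{thm:threefold}.
\end{proof}

\subsection{Sections of line bundles}
Theorem~\ref{thm:bundle} prescribes the dimension of a space of holomorphic sections only up to an integer. This integer does not depend on the cover, so we can use Corollary~\ref{cor:measure} to remove it.

\begin{Theorem}\label{thm:line}
For every real $r\geq0$ there are a smooth projective variety $Z$, a line bundle $L$ on $Z$, and a Galois cover of $Z$ with group $\Gamma$, such that $h^0(L;\Gamma)=r$.
\end{Theorem}

\begin{proof}
For $r=0$ take the trivial bundle on any infinite cover. Assume $r>0$.

Let $M$ be as in Corollary~\ref{cor:measure}, and put $E'=E_M^\vee\otimes K_S$. By Theorem~\ref{thm:bundle}, every element of
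\[
\mathcal W=\left(\mathcal V(M)+\chi(S,E_M)\right)\setminus\{0\}
\]
has the form $h^0(E';\Gamma)$. In particular $\mathcal W\subset(0,\infty)$, and $\log\mathcal W$ has positive measure. By Steinhaus's theorem $\log\mathcal W+\log\mathcal W$ contains an open interval. So $\mathcal W\cdot\mathcal W$ contains a positive rational multiple of $r$. In other words, there are admissible $\Gamma_1,\Gamma_2$ and positive integers $m,n$ with
\[
r=\frac mn\,h^0(E';\Gamma_1)\,h^0(E';\Gamma_2) \, .
\]

Let $T'\to T$ be a cyclic isogeny of elliptic curves of degree $n$. On $S\times S\times T$ consider the bundle $F=(E'\boxtimes E'\boxtimes\Oc_T)^{\oplus m}$ and the cover $S_{\Gamma_1}\times S_{\Gamma_2}\times T'$, with group $\Gamma=\Gamma_1\times\Gamma_2\times\ZZ/n$. The $L^2$ holomorphic sections of an exterior product form the Hilbert tensor product of those of the factors, and von Neumann dimensions multiply. The constants on $T'$ have dimension $1/n$ over $\ZZ/n$. Hence $h^0(F;\Gamma)=r$.

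Finally, let $Z$ be the projective bundle of rank one quotients of $F$, and let $L=\Oc_Z(1)$. Pull the cover back to $Z$. Holomorphic sections of $L$ on the new cover correspond equivariantly to holomorphic sections of $F$ on the old one. The two $L^2$ norms are equivalent because $Z$ is compact. Therefore $h^0(L;\Gamma)=r$.
\end{proof}

\end{document}
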